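\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\let\phi=\varphi

\begin{document}

\title{The Taylor complex construction beyond monomial ideals}
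\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From free resolutions of arbitrary graded ideals in characteristic $p$ we build a free complex which specializes to Herzog's generalized Taylor complex. It contains the minimal resolution of the sum of the ideals as a direct summand exactly when the sum defines an $F$-pure ring. In every characteristic we prove the Kalai--Meshulam inequalities for all graded ideals whose sum defines a cohomologically full ring. This settles LaClair's conjecture on the regularity of binomial edge ideals.
\end{abstract}

\section*{Introduction}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, let $I$ and $J$ be graded ideals, and let $\FF$ and $\GG$ be the minimal free resolutions of $S/I$ and $S/J$. For monomial ideals, Herzog \cite{H} showed that the shifts of $\FF\otimes\GG$ can be lowered so as to obtain a free resolution $\FF*\GG$ of $S/(I+J)$. He deduced the inequalities
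\begin{gather}
\label{betti} \beta_i(S/(I+J))\leq \sum_{j=0}^i\beta_j(S/I)\beta_{i-j}(S/J),\\
\label{pd} \projdim S/(I+J)\leq \projdim S/I+\projdim S/J,\\
\label{reg} \reg S/(I+J)\leq \reg S/I+\reg S/J.
\end{gather}
The last two are due to Kalai and Meshulam \cite{KM} in the squarefree case. All three fail for general graded ideals. In this paper we drop every assumption on $I$ and $J$ and impose a condition on the ring $S/(I+J)$ alone.

Suppose first that $K$ is perfect of characteristic $p$ and that the ideals are $\ZZ^d$-graded. For each power $q$ of $p$ we define a free complex $\FF*_q\GG$ whose ranks are $q^{n-d}$ times those of $\FF\otimes\GG$. For squarefree monomial ideals and $d=n$ it is $\FF*\GG$. Let $q>\min\{\projdim S/I,\projdim S/J\}$. Theorem \ref{main} says that the natural map $\FF\otimes\GG\to\FF*_q\GG$ always factors, up to homotopy, through the minimal resolution of $S/(I+J)$, and that this resolution is a direct summand of $\FF*_q\GG$ if and only if $S/(I+J)$ is $F$-pure. The theorem gives a finer bound on $q$, which is sharp. It implies the squarefree case of Herzog's theorem, to which the general monomial case is reduced in \cite{H} by polarization. It also implies that, for $F$-pure sums, \eqref{betti} holds up to the factor $q^{n-d}$ as soon as $q\geq i$. One would like to remove this factor. We show that this is impossible: any such factor has to be at least exponential in $n-d$.

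For \eqref{pd} and \eqref{reg} nothing is lost, and the characteristic plays no role. By Theorem \ref{full} they hold as they stand whenever $S/(I+J)$ is cohomologically full in the sense of Dao, De Stefani and Ma \cite{DDM}. This covers all sums which are Cohen--Macaulay, $F$-pure or Du Bois, and all sums with a squarefree initial ideal. In particular \eqref{reg} holds for binomial edge ideals. This was conjectured by LaClair \cite{L}, who proved a special case.

The complex $\FF*\GG$ has been studied further for monomial ideals, see \cite{V}. Outside the monomial case the closest results known to us are the following. Inequality \eqref{reg} holds if $\dim\Tor_1^S(S/I,S/J)\leq 1$, see \cite{C} and \cite{EHU}. By the theorem of Conca and Varbaro \cite{CV}, \eqref{pd} and \eqref{reg} can be read off from \cite{KM} if $\ini(I)$ and $\ini(J)$ are squarefree and $\ini(I+J)=\ini(I)+\ini(J)$. The last condition fails in general for binomial edge ideals. For cohomologically full rings, \cite[Corollary 2.6 and Section 4]{DDM} bound the projective dimension and the regularity in terms of the number and the degrees of the generators. In positive characteristic \eqref{pd} also follows for such rings from \cite[Proposition 2.5]{DDM} and the subadditivity of cohomological dimension.

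Our proof of Theorem \ref{main} rests on the known principle that the Frobenius map kills the higher homotopy of a simplicial commutative ring \cite[Section 11]{BS}. A quantitative form of this principle for the Koszul complex of a maximal ideal, with a bound on $q$ like ours, is \cite[Theorem 2.1]{BILMP}. The proof of Theorem \ref{full} applies to complexes the comparison with nilpotent thickenings that is used for rings in \cite[Proposition 2.1]{DDM}.

\section{The construction}
In this section and the next, $K$ is a perfect field of characteristic $p>0$ and $q>1$ is a power of $p$. We fix a $\ZZ^d$-grading of $S$ such that the variables are homogeneous, their degrees generate $\ZZ^d$, and some linear form on $\ZZ^d$ takes the value $1$ on all these degrees. The extreme cases are the standard grading ($d=1$) and the fine grading ($d=n$). Modules are $\ZZ^d$-graded and maps preserve degrees.

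For a graded $S$-module $M$ we set
\[
M^{(q)}=\bigoplus_{a\in\ZZ^d}M_{qa},\qquad f\cdot m=f^qm\quad (f\in S,\ m\in M^{(q)}),
\]
and we place $M_{qa}$ in degree $a$. Thus $M^{(q)}$ is the direct summand of the Frobenius pushforward of $M$ which lives in integral degrees. The functor $M\mapsto M^{(q)}$ is exact. For a commutative graded $S$-algebra $B$, the Frobenius map $\phi\colon B\to B^{(q)}$, $b\mapsto b^q$, is $S$-linear and preserves degrees.

\begin{Lemma}
\label{rank}
If $F$ is a graded free module, then $F^{(q)}$ is free of rank $q^{n-d}\rank F$.
\end{Lemma}

\begin{proof}
We may assume that $F=Sg$. Since $K$ is perfect, the elements $x^ug$ with $u\in\{0,\ldots,q-1\}^n$ form a basis of $F$ over the ring of $q$th powers in $S$. Those whose degree lies in $q\ZZ^d$ form a basis of $F^{(q)}$. Their exponents $u$ make up one fiber of the surjective homomorphism $(\ZZ/q)^n\to(\ZZ/q)^d$ given by the grading.
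\end{proof}

Let $I_1,\ldots,I_r$ be proper graded ideals, let $\FF_k$ be the minimal free resolution of $S/I_k$, and put
\[
R=S/(I_1+\cdots+I_r),\qquad \CC=\FF_1\otimes_S\cdots\otimes_S\FF_r.
\]
The complex we are interested in is $\CC^{(q)}$. It is free by Lemma \ref{rank}, and $H_0(\CC^{(q)})=R^{(q)}$. For two resolutions we write
\[
\FF*_q\GG=(\FF\otimes_S\GG)^{(q)}.
\]
Since $\FF_k^{(q)}$ resolves $(S/I_k)^{(q)}$, the Frobenius map of $S/I_k$ lifts to a chain map $\phi_k\colon\FF_k\to\FF_k^{(q)}$, which is unique up to homotopy. We obtain a chain map
\[
j\colon \CC\to\CC^{(q)},\qquad g_1\otimes\cdots\otimes g_r\mapsto \phi_1(g_1)\otimes\cdots\otimes\phi_r(g_r),
\]
which induces the Frobenius map of $R$ on $H_0$.

Let us compare this with \cite{H}. Let $d=n$, and let $I$ and $J$ be squarefree monomial ideals. We choose $\FF$ and $\GG$ defined over the prime field. Each basis element $g$ has the degree of a squarefree monomial $u_g$, and the differential of $\FF$ has the form $g\mapsto\sum_h a_{gh}(u_g/u_h)h$ with $a_{gh}^q=a_{gh}$. The same holds for $\GG$. Write $[u,v]$ and $(u,v)$ for the least common multiple and the greatest common divisor. Herzog's complex $\FF*\GG$ has a basis element $g*e$ of degree $\deg[u_g,u_e]$ for each basis element $g\otimes e$ of $\FF\otimes\GG$. Its differential has the same scalar coefficients as that of $\FF\otimes\GG$, and its monomial coefficients are dictated by the degrees.

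\begin{Proposition}
\label{monomial}
In this situation $\FF*_q\GG=\FF*\GG$ for every $q$, and one may take $j(g\otimes e)=(u_g,u_e)\,g*e$.
\end{Proposition}

\begin{proof}
Set $w=[u_g,u_e]$ and $g*e=(w^q/u_gu_e)\,g\otimes e$. All exponents of $w^q/u_gu_e$ lie between $0$ and $q-1$. So these elements are the basis of $\FF*_q\GG$ found in Lemma \ref{rank}, and $g*e$ has the degree of $w$. With $w'=[u_h,u_e]$ we have
\[
\frac{w^q}{u_gu_e}\,a_{gh}\frac{u_g}{u_h}\,h\otimes e=\Big(a_{gh}\frac{w}{w'}\Big)^q\frac{w'^q}{u_hu_e}\,h\otimes e=a_{gh}\frac{w}{w'}\cdot(h*e),
\]
and likewise for the terms coming from $\GG$. Hence the differentials agree. Finally, $g\mapsto u_g^{q-1}g$ is a chain map which lifts the Frobenius map, and $(u_gu_e)^{q-1}=(u_g,u_e)^q\,w^q/u_gu_e$.
\end{proof}

\section{Splitting}
Let $\PP$ be the minimal free resolution of $R$, let $\pi\colon\CC\to\PP$ lift the identity of $R$, and set
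\[
s=\max\{i: H_i(\CC)\neq 0\}.
\]
For $r=2$ we have $s\leq\min\{\projdim S/I_1,\projdim S/I_2\}$. The subscript $\leq q$ denotes the subcomplex formed by the terms of homological degree at most $q$. Since $K$ is perfect, $R$ is $F$-pure if and only if one, equivalently each, iterate of its Frobenius map splits as a map of $R$-modules. This section is devoted to the following result.

\begin{Theorem}
\label{main}
Let $I_1,\ldots,I_r$ be arbitrary proper graded ideals.
\begin{enumerate}
\item[(a)] If $q>s$, then $j$ is homotopic to $\alpha\pi$ for some chain map $\alpha\colon\PP\to\CC^{(q)}$.
\item[(b)] If $R$ is $F$-pure, then $\PP_{\leq q}$ is a direct summand of $(\CC^{(q)})_{\leq q}$. If moreover $q>s$ or $q\geq\projdim R$, then $\PP$ is a direct summand of $\CC^{(q)}$.
\item[(c)] If $\PP$ is a direct summand of $\CC^{(q)}$ for some $q$, then $R$ is $F$-pure.
\end{enumerate}
\end{Theorem}

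The proof takes place in the derived category $\mathcal D$ of graded $S$-modules. We identify a simplicial module with its chain complex, and use the Dold--Kan and Eilenberg--Zilber theorems \cite[Chapter 8]{W}. We also need Quillen's d\'ecalage formula \cite[Proposition I.4.3.2.1]{I}: if $M$ and $M'$ are simplicial free modules, and the normalized complex of $M$ is that of $M'$ shifted up by one, then $H_i(\Sym^qM)\cong H_{i-q}(\bigwedge^qM')$. In particular
\begin{equation}
\label{decalage}
H_i(\Sym^qM)=0\quad\text{for } i<q.
\end{equation}

Let $\tau\colon\CC^{(q)}\to\TT$ be the projection onto the truncated complex
\[
\TT\colon\ 0\to C^{(q)}_{q-1}/\partial C^{(q)}_q\to C^{(q)}_{q-2}\to\cdots\to C^{(q)}_0\to 0.
\]

\begin{Proposition}
\label{factor}
In $\mathcal D$, the map $\tau j\colon\CC\to\TT$ factors through the augmentation $\CC\to R$.
\end{Proposition}

\begin{proof}
We first replace $\CC$ by a simplicial ring. Let $B_k$ be the bar construction whose term in simplicial degree $m$ is $S\otimes_KS^{\otimes m}\otimes_KS/I_k$. The face maps multiply adjacent factors, the degeneracies insert $1$, and $S$ acts on the first factor. This is a simplicial commutative graded $S$-algebra, and its chain complex is a free resolution of $S/I_k$. Choose a homotopy equivalence $\FF_k\to B_k$ lifting the identity. Under it $\phi_k$ corresponds, up to homotopy, to the Frobenius map $B_k\to B_k^{(q)}$, because both lift the Frobenius map of $S/I_k$.

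Let $A$ be the tensor product over $S$ of the simplicial algebras $B_1,\ldots,B_r$. The shuffle map from the tensor product of their chain complexes to the chain complex of $A$ is a homotopy equivalence. It is a signed sum of tensor products of degeneracies. These are ring homomorphisms, so the shuffle map commutes with taking $q$th powers. Thus in $\mathcal D$ we may identify $j\colon\CC\to\CC^{(q)}$ with the Frobenius map $\phi\colon A\to A^{(q)}$.

Let $N$ be the kernel of the surjection from $A$ onto the constant simplicial ring $R$. Since $H_0(A)=R$, we have $H_0(N)=0$. Hence the normalized complex of $N$ has a graded free resolution concentrated in positive homological degrees. By the Dold--Kan theorem, this gives a simplicial free module $M$ satisfying \eqref{decalage} and a simplicial map $\mu\colon M\to N$ which is a quasi-isomorphism. So we have an exact triangle
\[
M\overset{\mu}{\longrightarrow}A\longrightarrow R\longrightarrow M[1],
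\]
and it suffices to show that $\tau\phi\mu=0$ in $\mathcal D$.

As $A$ is commutative, $\mu$ induces a simplicial map $\Sym^qM\to A$ sending $m_1\cdots m_q$ to $\mu(m_1)\cdots\mu(m_q)$. As the characteristic is $p$, the assignment $m\mapsto m^q$ is an $S$-linear simplicial map $M\to(\Sym^qM)^{(q)}$. Therefore $\tau\phi\mu$ is the composition
\[
M\longrightarrow(\Sym^qM)^{(q)}\longrightarrow A^{(q)}\longrightarrow\TT.
\]
By \eqref{decalage}, the complex $(\Sym^qM)^{(q)}$ has no homology in degrees $<q$, while $\TT$ has no homology in degrees $\geq q$. Every morphism in $\mathcal D$ from the former to the latter is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Morphisms in $\mathcal D$ with source $\CC$ or $\PP$ are homotopy classes of chain maps. So Proposition \ref{factor} provides a chain map $\bar\alpha\colon\PP\to\TT$ such that $\bar\alpha\pi$ is homotopic to $\tau j$. In particular $H_0(\bar\alpha)$ is the Frobenius map $\phi\colon R\to R^{(q)}$.

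(a) If $q>s$, then $\tau$ is a quasi-isomorphism. Take $\alpha$ to be a chain map representing $\tau^{-1}\bar\alpha$.

(b) Set $\alpha_i=\bar\alpha_i$ for $i<q-1$, and lift $\bar\alpha_{q-1}$ to a map $\alpha_{q-1}\colon P_{q-1}\to C^{(q)}_{q-1}$. Since $\bar\alpha_{q-1}\partial=0$, the image of $\alpha_{q-1}\partial$ lies in $\partial C^{(q)}_q$. So there is a map $\alpha_q\colon P_q\to C^{(q)}_q$ with $\partial\alpha_q=\alpha_{q-1}\partial$. We have found a chain map $\alpha\colon\PP_{\leq q}\to\CC^{(q)}$ which lifts $\phi$. If $q\geq\projdim R$, it is defined on all of $\PP$. If $q>s$, part (a) gives such a map on all of $\PP$.

Choose a splitting of the $q$th power map of $R$. Its homogeneous component of degree zero restricts to a map $\sigma\colon R^{(q)}\to R$ with $\sigma\phi=\mathrm{id}$. Since $\CC^{(q)}$ is free and $\PP$ is a resolution, $\sigma$ lifts to a chain map $\gamma\colon\CC^{(q)}\to\PP$. Then $\theta=\gamma\alpha$ lifts the identity of $R$, and $\theta_0$ is bijective. Suppose that $\theta_i$ is defined and that $\theta_0,\ldots,\theta_{i-1}$ are bijective. Then $\theta_{i-1}$ restricts to an automorphism of the syzygy module $\partial P_i$. As $P_i$ is its minimal free cover, $\theta_i$ is bijective by Nakayama's lemma. Hence $\theta$ is an automorphism, and $\theta^{-1}\gamma$ is a left inverse of $\alpha$.

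(c) On $H_0$ we get a surjection $\sigma\colon R^{(q)}\to R$ which preserves degrees. Then $\sigma(1)$ is a nonzero scalar, so a multiple of $\sigma$ is a left inverse of $\phi$. Since $R^{(q)}$ is a direct summand of the Frobenius pushforward of $R$, the ring $R$ is $F$-pure.
\end{proof}

The bounds on $q$ cannot be improved, not even for two complete intersections.

\begin{Example}
Let $S=K[x,y_1,\ldots,y_m,z_1,\ldots,z_m]$ with the standard grading, and let
\[
I=(z_1^2-xy_1,\ldots,z_m^2-xy_m),\qquad J=(z_1,\ldots,z_m).
\]
The ideal $I+J$ is generated by the squarefree monomials $xy_i$ and $z_i$, so $R$ is $F$-pure. After a change of basis, $\CC$ is the Koszul complex on these $2m$ monomials. Hence $s=2m-\grade(I+J)=m-1$. We claim that $\PP$ is a direct summand of $\CC^{(q)}$ only if $q>s$.

Apply the construction of Section 1 to this Koszul complex with its fine grading. The result is a direct summand $\DD$ of $\CC^{(q)}$ of total rank $2^{2m}$. It contains $1\in C_0^{(q)}$, and $H_0(\DD)\cong R$ because $I+J$ is squarefree. If $\PP$ is a direct summand of $\CC^{(q)}$, then the composition $\PP\to\CC^{(q)}\to\DD$ sends $1$ to a nonzero scalar, so it is bijective on $H_0$. As in the proof of (b), $\PP$ is then a direct summand of $\DD$. But $\PP$ is the Taylor complex of $I+J$, which also has total rank $2^{2m}$. So $\PP\cong\DD$. The last modules of these complexes are generated in the degrees $2m+1$ and $2m+\lceil m/q\rceil$. Hence $q\geq m$.

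The same argument for the principal ideals $(xy_1),\ldots,(xy_m)$, where $\projdim R=m$, shows that the bound $q\geq\projdim R$ is sharp as well.
\end{Example}

\section{Arbitrary characteristic}
Now $K$ is any field, and $S$ has the standard grading with graded maximal ideal $\mm$. For a proper graded ideal $L$, the ring $S/L$ is \emph{cohomologically full} if the natural maps
\[
\Ext^i_S(S/L,S)\longrightarrow H^i_L(S)
\]
are injective for all $i$, see \cite[Proposition 2.1 and Definition 2.3]{DDM}. This is the case if $S/L$ is Cohen--Macaulay, or $F$-pure, or Du Bois over the complex numbers \cite[Remark 2.4]{DDM}. It is also the case if some initial ideal of $L$ is squarefree \cite[Proposition 3.3]{CV}.

For a complex $\CC$ of finitely generated graded free modules, let $t_i(\CC)$ be the largest degree of a basis element of $C_i$, with $t_i(\CC)=-\infty$ if $C_i=0$. For a module $M$, let $t_i(M)$ be this number for the minimal free resolution, so that $\reg M=\max_i\{t_i(M)-i\}$.

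\begin{Theorem}
\label{full}
Let $I_1,\ldots,I_r$ and $L$ be proper graded ideals with
\[
I_1+\cdots+I_r\subset L\subset\sqrt{I_1+\cdots+I_r},
\]
and assume that $S/L$ is cohomologically full. Then
\begin{enumerate}
\item[(a)] $\projdim S/L\leq\sum_k\projdim S/I_k$;
\item[(b)] $\reg S/L\leq\sum_k\reg S/I_k$;
\item[(c)] for each $i$ with $t_{i+1}(S/L)\leq t_i(S/L)$ one has
\[
t_i(S/L)\leq\max_{i_1+\cdots+i_r=i}\ \sum_kt_{i_k}(S/I_k).
\]
\end{enumerate}
\end{Theorem}

Equality holds in (a) and (b) if $L$ is a sum of ideals $I_k$ in disjoint sets of variables. We derive the theorem from a statement about complexes, in which $(-)^*$ stands for $\Hom_S(-,S)$.

\begin{Proposition}
\label{inject}
Let $S/L$ be cohomologically full, and let
\[
\CC\colon\ 0\to C_\ell\to\cdots\to C_1\to C_0=S\to 0
\]
be a complex of finitely generated graded free modules. Assume that $\partial C_1\subset L$ and that $\CC_\pp$ is exact for all primes $\pp\not\supset L$. Then the map $\CC\to S/L$ induces injections
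\[
\Ext^i_S(S/L,S)\longrightarrow H^i(\CC^*).
\]
Consequently $t_i(S/L)\leq t_i(\CC)$ whenever $t_{i+1}(S/L)\leq t_i(S/L)$. In particular, $\projdim S/L\leq\ell$ and $\reg S/L\leq\max_i\{t_i(\CC)-i\}$.
\end{Proposition}

\begin{proof}
Let $E$ be the minimal injective resolution of $S$, and let $\Gamma\subset E$ be the subcomplex of elements killed by a power of $L$. Then $H^i(\Gamma)=H^i_L(S)$. The terms of the bounded complex $E/\Gamma$ are direct sums of injective hulls $E(S/\pp)$ with $\pp\not\supset L$. For such $\pp$ the complex $\Hom_S(\CC,E(S/\pp))=\Hom_{S_\pp}(\CC_\pp,E(S/\pp))$ is exact. So $\Hom_S(\CC,E/\Gamma)$ is exact, and we have quasi-isomorphisms
\[
\Hom_S(\CC,\Gamma)\longrightarrow\Hom_S(\CC,E)\longleftarrow\CC^*.
\]
The chain maps $S=C_0\to\CC\to S/L$ yield
\[
\Hom_S(S/L,E)=\Hom_S(S/L,\Gamma)\longrightarrow\Hom_S(\CC,\Gamma)\longrightarrow\Hom_S(S,\Gamma)=\Gamma,
\]
and the composition is the natural inclusion. Passing to cohomology, we see that the natural map $\Ext^i_S(S/L,S)\to H^i_L(S)$ factors through the map $\Ext^i_S(S/L,S)\to H^i(\CC^*)$. Hence the latter is injective. It preserves degrees, since it is induced by a graded chain map from $\CC$ to the minimal resolution $\PP$ of $S/L$.

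Now let $P_i\neq 0$, put $t=t_i(S/L)$, and assume that $t_{i+1}(S/L)\leq t$. Both $\mm P_i^*$ and $\mm P_{i+1}^*$ vanish in degree $-t$, and the differential of $\PP^*$ has its image in $\mm\PP^*$. Therefore
\[
\Ext^i_S(S/L,S)_{-t}=(P_i^*)_{-t}\neq 0.
\]
It follows that $(C_i^*)_{-t}\neq 0$, which forces $t\leq t_i(\CC)$.

The condition $t_{i+1}(S/L)\leq t_i(S/L)$ holds for $i=\projdim S/L$. It also holds for the largest $i$ with $t_i(S/L)-i=\reg S/L$. These two choices give the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\CC$ be the tensor product of the minimal resolutions $\FF_k$ of the rings $S/I_k$. Then $\partial C_1=I_1+\cdots+I_r\subset L$. If $\pp\not\supset L$, then $\pp\not\supset I_k$ for some $k$. So $(\FF_k)_\pp$ is contractible, and hence so is $\CC_\pp$. Thus Proposition \ref{inject} applies. The length of $\CC$, the number $\max_i\{t_i(\CC)-i\}$ and the number $t_i(\CC)$ are the right hand sides of (a), (b) and (c).
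\end{proof}

\section{Consequences}
We first recover the central case of \cite[Theorem 2.1]{H}.

\begin{Corollary}[Herzog]
In the situation of Proposition \ref{monomial}, the complex $\FF*\GG$ is acyclic.
\end{Corollary}

\begin{proof}
Take $q>s$. A monomial $x^{qa}$ is divisible by $u_gu_e$ if and only if it is divisible by $[u_g,u_e]$. By Proposition \ref{monomial}, $j$ is therefore bijective in all degrees $qa$. In other words, $j^{(q)}$ is an isomorphism, and its source is $\FF*\GG$. By Theorem \ref{main}(a) it factors, up to homotopy, through the acyclic complex $\PP^{(q)}$.
\end{proof}

Comparing ranks in Theorem \ref{main}(b) by means of Lemma \ref{rank}, we obtain the following extension of \eqref{betti}.

\begin{Corollary}
\label{bound}
Let $K$ be perfect of characteristic $p$, and let $I$ and $J$ be $\ZZ^d$-graded ideals as in Section 1 such that $S/(I+J)$ is $F$-pure. Then for every power $q\geq i$ of $p$,
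\[
\beta_i(S/(I+J))\leq q^{n-d}\sum_{j=0}^i\beta_j(S/I)\beta_{i-j}(S/J).
\]
\end{Corollary}

The next example shows that \eqref{betti} itself does not extend to $F$-pure sums, and that the restriction on $i$ in Theorem \ref{full}(c) is needed.

\begin{Example}
Let $K$ be as in Corollary \ref{bound}, let $m\geq 2$, and let $X=(x_{ij})$ be a generic $(m+1)\times m$ matrix. With further variables $y_1,\ldots,y_m$ we set
\[
g_i=\sum_jx_{ij}y_j,\qquad I=(g_1,\ldots,g_m),\qquad J=(g_{m+1}),\qquad L=I+J.
\]
Let $\Delta_i$ be the maximal minor of $X$ without row $i$, signed so that $\sum_i\Delta_ig_i=0$. Give $y_j$ the weight $j$, give $x_{ii}$ and $x_{i+1,i}$ the weight $m$, and give all other variables the weight $0$. Then $\ini(g_i)=x_{ii}y_i$ for $i\leq m$, and $\ini(\Delta_1)=\pm\prod_ix_{i+1,i}$. In particular $I$ is a complete intersection, and $\FF\otimes\GG$ is the Koszul complex on $m+1$ quadrics.

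The polynomial $f=\Delta_1g_1\cdots g_m$ has a squarefree initial term, so $f^{p-1}\notin\mm^{[p]}$. Clearly $f^{p-1}g_i\in L^{[p]}$ for $i\leq m$. Since $\Delta_1g_1\equiv-\Delta_{m+1}g_{m+1}$ modulo $(g_2,\ldots,g_m)$, we have
\[
f^{p-1}\equiv(g_2\cdots g_m\Delta_{m+1}g_{m+1})^{p-1}\pmod{(g_2^p,\ldots,g_m^p)}.
\]
So $f^{p-1}g_{m+1}\in L^{[p]}$ too. Thus $L^{[p]}:L\not\subset\mm^{[p]}$, and $S/L$ is $F$-pure by Fedder's criterion \cite{F}.

Let $\deg x_{ij}=(1,0)$ and $\deg y_j=(0,1)$. The $g_i$ satisfy no nonzero relation with coefficients in $K[y]$. Their relations with coefficients in $K[X]$ are the multiples of $(\Delta_1,\ldots,\Delta_{m+1})$, which has degree $(m+1,1)$. Hence this relation and the Koszul relations, which have degree $(2,2)$, are part of a minimal system of generators of the relations. We conclude that
\[
\beta_2(S/L)>\binom{m+1}{2}=\rank(\FF\otimes\GG)_2,\qquad t_2(S/L)\geq m+2,
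\]
whereas $t_2(\FF\otimes\GG)=4$.

Now let $m=2$. Since the alternating sum of the Betti numbers is zero, their sum is at least $2(1+4)=10$, while $\FF\otimes\GG$ has total rank $8$. Here $n=8$, and the ideals are $\ZZ^5$-graded by $\deg y_j=\varepsilon_j$ and $\deg x_{ij}=\eta_i-\varepsilon_j$, where the $\varepsilon_j$ and $\eta_i$ form a basis of $\ZZ^5$. Add up $k$ copies of $I$, and $k$ copies of $J$, in disjoint sets of variables. The sum is again $F$-pure, and $n-d=3k$. For some $i$, the left hand side of \eqref{betti} is then at least $(5/4)^k$ times the right hand side. So no factor smaller than $(5/4)^{(n-d)/3}$ can replace $q^{n-d}$ in Corollary \ref{bound} in general.
\end{Example}

We do not know whether there is such a factor which depends only on $i$ and $n-d$, and not on $p$.

From here on $K$ is arbitrary. For two ideals, the hypothesis of Theorem \ref{full} may be placed on the intersection instead of the sum.

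\begin{Corollary}
\label{four}
Let $I$ and $J$ be nonzero proper graded ideals such that $S/(I+J)$ or $S/(I\cap J)$ is cohomologically full. Then
\begin{enumerate}
\item[(a)] $\projdim(I+J)\leq\projdim I+\projdim J+1$ and $\reg(I+J)\leq\reg I+\reg J-1$;
\item[(b)] $\projdim(I\cap J)\leq\projdim I+\projdim J$ and $\reg(I\cap J)\leq\reg I+\reg J$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By the exact sequence $0\to I\cap J\to I\oplus J\to I+J\to 0$, statements (a) and (b) are equivalent. If $S/(I+J)$ is cohomologically full, then (a) follows from Theorem \ref{full}.

Suppose that $S/(I\cap J)$ is cohomologically full. Let $\FF'$ and $\GG'$ be the minimal resolutions of the modules $I$ and $J$. Define $\CC$ by $C_0=S$ and $C_{i+1}=(\FF'\otimes\GG')_i$, where $C_1\to C_0$ is induced by the multiplication $I\otimes J\to S$. If $\pp\not\supset I\cap J$, then $I_\pp=J_\pp=S_\pp$, so $\CC_\pp$ is exact. Now Proposition \ref{inject}, with $L=I\cap J$, gives (b).
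\end{proof}

The same complex shows that (b) holds with $IJ$ in place of $I\cap J$ whenever $S/IJ$ is cohomologically full.

It is not enough to assume that $S/I$ and $S/J$ are cohomologically full. Let $f_1,f_2,f_3$ be forms of degrees $e_1,e_2,e_3$ in $K[y_1,\ldots,y_m]$. Then $I=(z_i^{e_i}-f_i: i=1,2,3)$ and $J=(z_1,z_2,z_3)$ are complete intersections of height $3$. But $S/(I+J)=K[y]/(f_1,f_2,f_3)$ can have arbitrarily large projective dimension \cite{B}.

Finally, let $G$ be a graph on $[m]$. Its binomial edge ideal $J_G$ is generated in $S=K[x_1,\ldots,x_m,y_1,\ldots,y_m]$ by the minors $x_iy_j-x_jy_i$ for the edges $\{i,j\}$ of $G$. Part (a) of the next statement, for $r=2$, is the conjecture of \cite{L}.

\begin{Corollary}
Let $G,G_1,\ldots,G_r$ be graphs on $[m]$ with $E(G)=E(G_1)\cup\cdots\cup E(G_r)$. Then, over any field,
\begin{enumerate}
\item[(a)] $\reg S/J_G\leq\sum_k\reg S/J_{G_k}$;
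\item[(b)] $\projdim S/J_G\leq\sum_k\projdim S/J_{G_k}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $J_G=J_{G_1}+\cdots+J_{G_r}$. By \cite[Theorem 2.1]{HHHKR} the ideal $J_G$ has a squarefree initial ideal. So $S/J_G$ is cohomologically full, and Theorem \ref{full} applies.
\end{proof}

\end{document}
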